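\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\ucr}{\operatorname{ucr}}
\newcommand{\unc}{\operatorname{unc}}
\newcommand{\ounc}{\operatorname{ounc}}
\newcommand{\crg}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Thickness and Uncrossed Collections of Drawings\\ of Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection of drawings of a graph is \emph{uncrossed} if every edge is free of crossings in at least one of them. Hlin\v en\'y and Masa\v r\'ik asked to minimize the number of drawings (the \emph{uncrossed number}) or their total number of crossings (the \emph{uncrossed crossing number}). These parameters link the crossing number to the thickness and the outerthickness.

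We determine the thickness, the outerthickness and the uncrossed number of every $n$-vertex graph up to $o(n)$, and its uncrossed crossing number up to $o(n^5)$, by linear programs of bounded size. Consequently, all four parameters have quadratic-time approximation schemes on dense graphs and can be estimated from a random sample of constant size. The thickness of every graph is within $o(n)$ of its fractional relaxation. We derive asymptotic formulas for the thickness of all complete multipartite graphs and all dense triangle-free graphs, and we show that the uncrossed crossing number of $K_n$ is $(1+o(1))n^5/256$.
\end{abstract}

\section{Introduction}

The three classical measures of nonplanarity of a graph $G$ are its crossing number $\crg(G)$, its genus, and its \emph{thickness} $\theta(G)$, the least number of planar subgraphs that cover its edges. All three are NP-hard; for the thickness this is a theorem of Mansfield~\cite{Man}. Two of them are now well understood on \emph{dense} graphs, those with $n$ vertices and $\Omega(n^2)$ edges. Jing and Mohar~\cite{JM} gave an approximation scheme for the genus of dense graphs. Sol\'e-Pi~\cite{SP} gave one for the crossing number, following Fox, Pach and Suk~\cite{FPS} in the rectilinear case.

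We know of no such result for the thickness. The standard estimate is the arboricity, which is given by the formula of Nash-Williams~\cite{NW} and can be off by a factor of~$3$. Precise values are known for special families, such as complete graphs and most complete bipartite graphs; see the survey~\cite{MOS}. The situation is similar for the \emph{outerthickness} $\theta_o(G)$, which is defined with outerplanar subgraphs and was only recently shown to be NP-hard~\cite{LLT}.

Hlin\v en\'y and Masa\v r\'ik~\cite{HM} combined crossing minimization and thickness in one concept, motivated by displaying a graph in several pictures at once.

\begin{definition}[Uncrossed collections \cite{HM}]
A family of drawings of $G$ is \emph{uncrossed} if each edge of $G$ has no crossing in at least one of them. The \emph{uncrossed number} $\unc(G)$ is the minimum size of such a family. The \emph{uncrossed crossing number} $\ucr(G)$ is the minimum total number of crossings in such a family, and $\ounc(G)$ is the least number of drawings with which this minimum is attained.
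\end{definition}

They observed that $\theta(G)\le\unc(G)\le\theta_o(G)$ and
\begin{equation}\label{eq:trivial}
\unc(G)\crg(G)\le\ounc(G)\crg(G)\le\ucr(G).
\end{equation}
They also proved that $\ucr$ is NP-hard and that $\frac n6\crg(K_n)\le\ucr(K_n)\le n^5/96$. Balko et al.~\cite{Bal} found the uncrossed numbers of complete and complete bipartite graphs. For other dense graphs, the lower bounds of~\cite{Bal} and of Charvy and Masa\v r\'ik~\cite{CM} depend only on the numbers of vertices and edges.

We solve the dense case asymptotically for all of $\theta$, $\theta_o$, $\unc$ and $\ucr$. Our main result, Theorem~\ref{thm:main}, computes the first three within $\eps n$ and the last within $\eps n^5$ in time $f(\eps)n^2$. It also constructs nearly optimal solutions in randomized polynomial time, and it shows that a random induced subgraph of constant size determines all four values to the same accuracy. For the first three parameters, the answer is a natural relaxation.

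\begin{definition}[Fractional thickness]
The \emph{fractional thickness} $\theta^*(G)$ is the least total weight of a nonnegative weighting of the planar subgraphs of $G$ in which the subgraphs containing any given edge have weight at least~$1$. Using outerplanar subgraphs instead, we get $\theta^*_o(G)$.
\end{definition}

We prove that every $n$-vertex graph satisfies
\[
\theta(G)=\theta^*(G)+o(n),\qquad \unc(G)=\theta_o(G)+o(n)=\theta_o^*(G)+o(n).
\]
Section~\ref{sec:formulas} turns the method into explicit formulas. Theorem~\ref{thm:formulas} gives the thickness of triangle-free and of complete multipartite graphs up to $o(n)$. Theorem~\ref{thm:Kn} closes the gap of a factor of $4$ for complete graphs:
\[
\ucr(K_n)=(1+o(1))\,n^5/256 .
\]
The upper bound here is new. The lower bound follows from~\eqref{eq:trivial} and the recent proof of the Harary--Hill conjecture~\cite{OAI1,BalkoHH}. For sparse graphs our additive errors are too large to be useful. As a complement, Theorem~\ref{thm:degree} gives the order of magnitude of $\ucr(G)/\crg(G)$ for all nonplanar regular graphs.

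The general plan of combining a regular partition, a linear program and a hypergraph matching is due to Haxell and R\"odl~\cite{HR}, and it is also the plan of~\cite{JM}. The genus is governed by a single count of triangles. In our setting, the subgraphs must in addition be distributed among linearly many layers, and for $\ucr$ each layer must be accompanied by a good drawing of the whole graph. The key topological step is Lemma~\ref{lem:structure}. It shows that the uncrossed edges of any drawing of a dense graph essentially form small outerplanar pieces, each attached to at most one further vertex.

\section{Preliminaries}

Graphs are finite and simple, and $G$ always has $n$ vertices and $m$ edges. Terms such as $o(n)$ are uniform over all $n$-vertex graphs. We write $x^+=\max(x,0)$. For $S,T\subseteq V(G)$, let $e(S)$ be the number of edges inside $S$, and let $e(S,T)$ be the number of adjacent pairs in $S\times T$. Drawings are in the plane and in general position, and $\crg(D)$ is the number of crossings of a drawing~$D$.

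In a \emph{weighted} graph, edges have nonnegative real weights, and a crossing costs the product of the two weights. There is always an optimal drawing in which adjacent edges do not cross; see~\cite{SP}. For a partition $\cP$ of $V(G)$, the \emph{quotient} $G/\cP$ is the weighted graph on $\cP$ in which distinct parts $P,Q$ are joined with weight $e(P,Q)$. Its crossing number equals that of the corresponding multigraph, since parallel edges can be routed together. The \emph{cut difference} of weightings $w,w'$ on the same vertex set is $\max_{S,T}\bigl|\sum_{u\in S,v\in T}(w(u,v)-w'(u,v))\bigr|$.

We use the Crossing Lemma, $\crg(G)\ge m^3/(64n^2)$ for $m\ge4n$, and the following three tools.

\begin{theorem}[Lipton and Tarjan \cite{LT}]\label{thm:LT}
For every $\beta>0$, one can delete at most $\beta n$ vertices from any $n$-vertex planar graph so that each remaining component has $O(\beta^{-2})$ vertices.
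\end{theorem}

\begin{theorem}[Sol\'e-Pi \cite{SP}]\label{thm:SP}
For every $\beta>0$ there is a computable $\alpha>0$ with the following property. If two weighted graphs on the same $p\ge1/\alpha$ vertices have weights in $[0,1]$ and cut difference at most $\alpha p^2$, then their crossing numbers differ by at most $\beta p^4$.
\end{theorem}

\begin{theorem}[Pippenger; Kahn \cite{Kahn}]\label{thm:Kahn}
For all $r$ and $0<\beta<1$ there is a computable $\alpha>0$ with the following property. Let a hypergraph have edges of size at most $r$ with weights $t(A)\ge0$. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two vertices have total weight at most $\alpha$. Then there is a matching of size at least $(1-\beta)\sum_At(A)$. A random matching of at least this expected size can be found in polynomial time.
\end{theorem}

\begin{proof}
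Since we need the algorithm, we recall the branching argument of Spencer~\cite{Spe}. Add singleton edges so that the weight at each vertex is exactly~$1$. Let each edge $A$ \emph{ring} at the times of a Poisson process on $[0,1-\beta/2]$ with rate $t(A)(1-s)^{-|A|}$ at time~$s$. Accept a ringing edge if it is disjoint from all edges accepted earlier.

To decide whether a ring of $A$ at time $s$ is accepted, explore the earlier rings at the vertices of $A$, then the still earlier rings at the new vertices so found, and so on. The total rate at a vertex is at most $\rho=(2/\beta)^r$, and times decrease along the exploration. So at most $re^{r\rho}$ vertices are found in expectation. While at most $B$ vertices have been found, the probability of meeting a new ring that contains two of them is at most $B^2\alpha\rho$. Choose $B$ large and then $\alpha$ small. Except with probability $(\beta/2)^{r+1}$, the exploration then agrees with a branching process in which all found vertices are explored independently.

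In that process, the probability $p_v(s)$ that $v$ is uncovered at time $s$ satisfies
\[
p_v'(s)=-\sum_{A\ni v}t(A)(1-s)^{-|A|}\prod_{u\in A}p_u(s),\qquad p_v(0)=1 .
\]
The unique solution is $p_v(s)=1-s$. Hence a ring of $A$ at time $s$ is accepted with probability at least $(1-\beta/2)(1-s)^{|A|}$. Integrating over $s$, the edge $A$ is accepted with probability at least $(1-\beta)t(A)$.
\end{proof}

\section{Basic properties}

We first show that keeping small outerplanar subgraphs uncrossed costs little more than contracting them.

\begin{lemma}\label{lem:draw}
Let $\cP$ be a partition of $V(G)$, and let $F\subseteq G$ be an outerplanar graph with each component inside one part. Let $m_P$ be the number of edges of $G$ with an end in $P$. Then $G$ has a drawing in which $F$ is uncrossed and which has at most $\crg(G/\cP)+2\sum_{P\in\cP}m_P^2$ crossings.
\end{lemma}

\begin{proof}
Take an optimal drawing of $G/\cP$. Replace each vertex by a small disc and each edge by a bundle of parallel curves. In the disc of $P$, put the vertices of $P$ on a smaller concentric circle, in an order in which the edges of $F$ are noncrossing chords. Complete the other edges incident with $P$ in the annulus. Each of them uses a radial segment, a circular arc of its own radius, and another radial segment. After a small perturbation, two such curves cross at most four times.
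\end{proof}

With a single part, the lemma keeps any forest uncrossed at a cost of at most $2m^2$ crossings. Thus $n$ stars give an uncrossed collection with at most $2nm^2\le n^5/2$ crossings.

Next we cut planar graphs into small pieces. This is a form of the divisions of Frederickson~\cite{Fre}.

\begin{lemma}\label{lem:divide}
For every $\delta>0$ there is $L$ such that the edges of every $n$-vertex planar graph can be partitioned into subgraphs with at most $L$ vertices, where the numbers $s_v$ of subgraphs containing $v$ satisfy $\sum_v(s_v-1)^+\le\delta n$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by a path with one vertex for each edge at $v$, in the order of an embedding. The result is planar, with at most $6n$ vertices and maximum degree at most~$3$. By Theorem~\ref{thm:LT}, deleting at most $\delta n/2$ edges leaves components of bounded size. The original edges in each component form one subgraph, and each deleted original edge forms a subgraph by itself. Every deleted edge contributes at most $2$ to the sum.
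\end{proof}

The uncrossed edges of a drawing have a much more restricted structure than a general planar graph, at least among the vertices of large degree.

\begin{lemma}\label{lem:structure}
For every $\delta>0$ there is $L$ such that the following holds for every $\eps>0$ and all sufficiently large $n$. Let $F$ be the spanning subgraph formed by the uncrossed edges of a drawing of $G$. Then there are a partition $\cP$ of $V(G)$ and edge-disjoint subgraphs $F_P\subseteq F$, $P\in\cP$, such that
\begin{enumerate}[(i)]
\item each $P$ has at most $L$ vertices and is connected in $F$;
\item each $F_P$ is outerplanar, and its vertex set consists of $P$ and at most one further vertex, its \emph{root};
\item at most $\delta n$ edges of $F$ whose ends both have degree at least $\eps n$ in $G$ lie in no $F_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $g$, Theorem~\ref{thm:LT} gives $L(g)$ such that a planar graph with at most $n$ vertices and maximum degree at most $g$ splits into components of size at most $L(g)$ after deleting at most $\delta n/4$ edges. Put $g_0=1$ and $g_{j+1}=\lceil48(3+5g_jL(g_j))/\delta\rceil$. The degrees of $F$ sum to less than $6n$. So for some $j\le\lceil24/\delta\rceil$, the vertices with $F$-degree in $(g_j,g_{j+1}]$ meet at most $\delta n/4$ edges of $F$. Discard these edges and write $g=g_j$.

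Let $Z$ be the set of vertices of $F$-degree above $g_{j+1}$, so $|Z|\le6n/g_{j+1}$. Discard the at most $3|Z|$ edges inside $Z$. Let $S$ be the set of vertices with $F$-degree at most $g$ and $G$-degree at least $\eps n$. Discard at most $\delta n/4$ edges to split $F[S]$ into components of size at most $L(g)$, which we call \emph{pieces}.

The two ends of any edge of $G$ are incident with a common face of the plane graph $F$. Each $v\in S$ is incident with at most $g$ faces, so it can choose an incident face with at least $\eps n/g$ incident vertices. There are at most $7n$ incidences between vertices and faces, and hence at most $7g/\eps$ faces are chosen. Put a new \emph{face vertex} in each chosen face and join it to the vertices that chose this face. The graph stays planar. Call the face vertices and the vertices of $Z$ \emph{terminals}, and let $s\le|Z|+7g/\eps$ be their number.

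Contract the pieces and apply Euler's formula. At most $2s$ pieces are adjacent to three or more terminals. At most $3s$ pairs of terminals occur as the set of terminals adjacent to a piece. Discard, with their incident edges, the pieces adjacent to three or more terminals, and those whose pair of terminals belongs to no other piece. Together with the edges inside $Z$, this loses at most $3|Z|+5sgL(g)\le\delta n/4$ edges when $n$ is large.

Let $P$ be a remaining piece, and let $F_P$ consist of $P$ and its edges to $Z$. Recall that a graph is outerplanar if adding a vertex adjacent to all its vertices gives a planar graph. Every vertex of $P$ is adjacent to a face vertex. If $P$ is adjacent to only one terminal, this already shows that $F_P$ is outerplanar. Otherwise its terminals are a face vertex $a$ and some $b$, and another piece $P'$ is adjacent to both. If $b$ is a face vertex, contract $P'\cup\{a,b\}$ to a vertex adjacent to all of $P$. If $b\in Z$, contract $P'\cup\{a\}$ to a vertex adjacent to all of $P\cup\{b\}$. In both cases $F_P$ is outerplanar.

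Finally, make every vertex outside the remaining pieces a singleton part with no edges. Since $j$ is bounded in terms of $\delta$, so is $L(g)$.
\end{proof}

We close this section with a bound that needs no density assumption. The example in~\cite[Section~3]{HM} shows that the ratio $\ucr/\crg$ can be linear in the maximum degree. It is never larger.

\begin{theorem}\label{thm:degree}
Every graph $G$ of maximum degree $\Delta$ satisfies $\ucr(G)\le6\Delta\crg(G)$. If $G$ is $\Delta$-regular, then also $\ucr(G)\ge\frac{\Delta}{6}\crg(G)$.
\end{theorem}

\begin{proof}
The second claim follows from~\eqref{eq:trivial}, since $\unc(G)\ge m/(3n)$.

For the first, fix an optimal drawing. Color the edges one by one with $3\Delta$ colors, choosing uniformly among the colors not yet used on adjacent edges. At least $\Delta$ colors are always available, so two given edges receive the same color with probability at most $1/\Delta$.

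We make one drawing for each color. For every edge $uv$ of this color, slide $u$ along $uv$ past all crossings on it. The other edges at $u$ follow the old route in a parallel bundle of fewer than $\Delta$ curves. Self-crossings, if any arise, are removed by shortcutting. The color class is a matching, and its edges are now uncrossed.

Consider an original crossing. Over all $3\Delta$ drawings it gives at most $3\Delta+2\Delta$ crossings if its two edges have different colors, and at most $3\Delta+\Delta^2$ otherwise. The expectation is at most $6\Delta$.
\end{proof}

\section{Approximation scheme}\label{sec:scheme}

We now state the main result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(a)]
\item A deterministic algorithm, given $G$ and $\eps>0$, computes $\theta(G)$, $\theta_o(G)$ and $\unc(G)$ within $\eps n$, and $\ucr(G)$ within $\eps n^5$. It runs in time $f(\eps)n^2$ for a computable function~$f$.
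\item For fixed $\eps$, decompositions and uncrossed collections that are optimal up to these errors can be constructed in randomized polynomial time.
\item For every $\eps>0$ there is $s$ with the following property. If $n\ge s$ and $X$ is a uniformly random set of $s$ vertices, then with probability at least $1-\eps$ we have $|\ucr(G[X])/s^5-\ucr(G)/n^5|\le\eps$, and $|\psi(G[X])/s-\psi(G)/n|\le\eps$ for each $\psi\in\{\theta,\theta_o,\unc\}$.
\item We have $\theta(G)=\theta^*(G)+o(n)$ and $\unc(G)=\theta_o(G)+o(n)=\theta^*_o(G)+o(n)$.
\end{enumerate}
\end{theorem}

If $m\ge cn^2$, then $\theta(G)\ge cn/3$ and $\ucr(G)=\Omega(c^4n^5)$. On dense graphs, the additive errors therefore give approximation ratios arbitrarily close to~$1$.

Throughout the proof, $\cC$ is the class of planar graphs or the class of outerplanar graphs, and $\theta_\cC,\theta^*_\cC$ are the corresponding parameters. Fix $0<\eps<1/100$, and put $K=32/\eps^3$ and $\delta=\eps/K$. Take $L\ge4+1/\eps$ that works for this $\delta$ in Lemmas~\ref{lem:divide} and~\ref{lem:structure}. Choose $0<\gamma\le\eps/(100KL)$ so small that the following holds.
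\begin{enumerate}[(C)]
\item Two weighted graphs on the same $p\ge1/\gamma$ vertices, with weights at most $(4Ln/p)^2$ and cut difference at most $20\gamma n^2$, have crossing numbers within $\delta n^4$ of each other.
\end{enumerate}
This is Theorem~\ref{thm:SP} with $\beta=\delta/(4L)^4$, after rescaling the weights. Finally, choose $\eta\le\gamma$ sufficiently small in terms of $\gamma$ and $L$.

A \emph{model} of $G$ is a partition $V_1,\dots,V_M$ of $V(G)$ with $\bigl||V_i|-n/M\bigr|\le n^{2/3}$, together with numbers $d_{ij}=d_{ji}\in\{0\}\cup[\gamma,1]$, where $d_{ii}=0$, such that
\begin{enumerate}[(M1)]
\item if $d_{ij}>0$, then $\bigl|e(S,T)-d_{ij}|S||T|\bigr|\le\eta|V_i||V_j|$ for all $S\subseteq V_i$ and $T\subseteq V_j$;
\item all but at most $4\gamma n^2$ edges are \emph{model edges}, that is, they join parts $V_i,V_j$ with $d_{ij}>0$.
\end{enumerate}
Szemer\'edi's regularity lemma gives a model with an equitable partition and $M$ bounded in terms of $\eta$, even with $\eta/2$ in (M1) and $2\gamma$ in (M2). One takes at least $1/\gamma$ parts and sets $d_{ij}=0$ on irregular pairs and on pairs of density below $\gamma$. Such a partition can be found deterministically in time $O_\eta(n^2)$~\cite{KRT}.

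Fix a model, and assume from now on that $n$ is sufficiently large in terms of $\eps$ and $M$. Write $d(u,v)=d_{ij}$ for $u\in V_i$ and $v\in V_j$. By (M1) and (M2),
\begin{equation}\label{eq:cut}
\Bigl|e(S,T)-\sum_{u\in S,v\in T}d(u,v)\Bigr|\le9\gamma n^2\qquad\text{for all }S,T\subseteq V(G).
\end{equation}
If $m_{ij}$ denotes the number of model edges between $V_i$ and $V_j$, then also
\begin{equation}\label{eq:mij}
\sum_{i<j}\bigl|m_{ij}-d_{ij}n^2/M^2\bigr|\le\eta n^2 .
\end{equation}

We next define the linear programs. A \emph{type} is a graph $\tau\in\cC$ with one root and between $1$ and $L$ other vertices, which form its \emph{body}. All its vertices are labeled by elements of $\{1,\dots,M\}$, and an edge may join labels $i,j$ only if $d_{ij}>0$. We regard a labeled graph without a root as a type by adding an isolated root with label~$1$. Let $\cT$ be the finite set of types. Let $v_i(\tau)$ count the body vertices with label $i$, and let $e_{ij}(\tau)$ count the edges with labels $i,j$. By planarity, a type has at most three edges per body vertex.

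Fix a multiple $q$ of $M$ with $q\ge10L^2M|\cT|/\gamma$. A \emph{profile} is a vector $a\in\mathbb Z_{\ge0}^{\cT}$ such that
\[
(1-\gamma)\frac qM\le\sum_\tau a_\tau v_i(\tau)\le\frac qM\qquad\text{for all }i .
\]
It describes one layer, which contains about $a_\tau n/q$ copies of each type $\tau$. Put $c_{ij}(a)=\frac1q\sum_\tau a_\tau e_{ij}(\tau)$. For any $b\in\mathbb Z_{\ge0}^{\cT}$, let $R_b$ be the weighted graph with $b_\tau$ vertices of each type $\tau$, in which two vertices of types $\sigma,\tau$ are joined with weight $\sum_{i,j}v_i(\sigma)v_j(\tau)d_{ij}\le L^2$.

A weighting $y\ge0$ of the profiles is \emph{feasible} if
\[
\sum_ay_a\le K\qquad\text{and}\qquad\sum_{i<j}\Bigl(\frac{d_{ij}}{M^2}-\sum_ay_ac_{ij}(a)\Bigr)^+\le4\eps .
\]
Minimizing over feasible $y$, we define
\[
\lambda_\cC=\min\sum_ay_a,\qquad\kappa=\min\sum_ay_a\frac{\crg(R_a)}{q^4},
\]
where $\kappa$ is used only for the outerplanar class. Both are linear programs of bounded size, and they depend on $G$ only through the matrix $(d_{ij})$.

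The next two lemmas show that these programs give lower bounds.

\begin{lemma}\label{lem:average}
Let $0\le k\le n$, and suppose that reals $B_\tau\ge0$ satisfy
\[
\sum_\tau B_\tau v_i(\tau)\le(k+2\eps n)\frac nM\ \text{ for all }i,\qquad
\sum_{i<j}\Bigl(m_{ij}-\sum_\tau B_\tau e_{ij}(\tau)\Bigr)^+\le2\eps n^2 .
\]
Then $\lambda_\cC\le k/n+2\eps$. In particular, $\lambda_\cC\le\theta^*_\cC(G)/n+2\eps$.
\end{lemma}

\begin{proof}
Put $z=k/n+2\eps$ and $a_\tau=\lfloor qB_\tau/(zn^2)\rfloor$. Then $\sum_\tau a_\tau v_i(\tau)\le q/M$, and adding types with one-vertex bodies turns $a$ into a profile. Give it weight $z$. The rounding loses at most $3zL|\cT|/q\le\eps/2$ in the feasibility sum. By~\eqref{eq:mij}, the weighting is feasible.

For the last claim, take an optimal fractional cover, of weight $k=\theta_\cC^*(G)$. Divide each of its graphs by Lemma~\ref{lem:divide}, and let the small subgraphs inherit its weight. Counted with weights, they contain at most $k|V_i|+X_i$ vertices of $V_i$, where $X_i\ge0$ and $\sum_iX_i\le\delta n^2$. At most $\delta M/\eps\le\eps M$ indices have $X_i>\eps n^2/M$. Delete the vertices of these parts, and all non-model edges, from the subgraphs. All but at most $2\eps n^2$ model edges are still covered with weight at least~$1$. Let $B_\tau$ be the total weight of the resulting subgraphs of type $\tau$.
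\end{proof}

\begin{lemma}\label{lem:lower}
For the outerplanar class, $\lambda_\cC\le\unc(G)/n$ and $\kappa\le\ucr(G)/n^5+2\eps$.
\end{lemma}

\begin{proof}
Consider any uncrossed collection of at most $Kn$ drawings. Apply Lemma~\ref{lem:structure} to one of its drawings $D$. After deleting non-model edges, each $F_P$ is a type with body $P$. Let $b_\tau$ be the number of parts of type $\tau$. Put $N=\lceil(1+\gamma/4)n/q\rceil$ and $a_\tau=\lfloor b_\tau/N\rfloor$. Since $\sum_\tau b_\tau v_i(\tau)=|V_i|$, the choice of $q$ ensures that $a$ is a profile and that
\begin{equation}\label{eq:round}
\sum_{i<j}\Bigl(\sum_\tau b_\tau e_{ij}(\tau)-nc_{ij}(a)\Bigr)^+\le3\gamma n+3L|\cT|n/q\le4\gamma n .
\end{equation}

We claim that
\begin{equation}\label{eq:chain}
N^4\crg(R_a)\le\crg(R_b)\le\crg(G/\cP)+\delta n^4\le\crg(D)+\delta n^4 .
\end{equation}
For the first inequality, give each vertex of $R_a$ its own set of $N$ vertices of $R_b$ of the same type, and choose one vertex from each set at random. The chosen vertices induce a copy of $R_a$. In an optimal drawing of $R_b$ without adjacent crossings, each crossing survives with probability at most $N^{-4}$. The second inequality is (C). Indeed, $n/L\le|\cP|\le n$, all weights are at most $L^2$, and by~\eqref{eq:cut} the cut difference is at most $9\gamma n^2+Ln$. The third holds because each part is connected by uncrossed edges, and contracting these creates no crossing.

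Let $y_a$ be the number of drawings with profile $a$, divided by $n$. At most $\eps n^2$ edges have an end of degree below $\eps n$. By Lemma~\ref{lem:structure}(iii), all but $Kn\cdot\delta n=\eps n^2$ of the other edges lie in some $F_P$ of some drawing. With~\eqref{eq:mij} and~\eqref{eq:round}, the feasibility sum is at most $2\eps+\eta+4\gamma K\le4\eps$. So $y$ is feasible. Taking a collection of $\unc(G)\le n$ drawings proves the first claim.

If the collection has $x$ crossings in total, then~\eqref{eq:chain} and $Nq\ge n$ give $\kappa\le x/n^5+K\delta=x/n^5+\eps$. It remains to find a collection of at most $Kn$ drawings with $x\le\ucr(G)+\eps n^5$. If $m<\eps n^2$, use the $n$ stars described after Lemma~\ref{lem:draw}. Otherwise every drawing has at least $\eps^3n^4/64$ crossings. Since $\ucr(G)\le n^5/2$, an optimal collection has at most $Kn$ drawings.
\end{proof}

For the converse we must pack copies of types into $G$. A profile reserves no space for roots, so many copies will have to share a root. Let $\tau^h$ consist of $h$ copies of $\tau$ with their roots identified; this graph is again in $\cC$. We need $h$ larger than $M$, which is far beyond the range of the usual counting lemma. The point of the next lemma is that $\eta$ does not depend on~$h$. All maps below send vertices with label $i$ into $V_i$.

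\begin{lemma}\label{lem:measure}
For every type $\tau$, every fixed $h$ and all sufficiently large $n$, there is a measure $\mu$ of total mass between $1-\gamma$ and $1$ on the injective homomorphisms $\tau^h\to G$ such that
\begin{enumerate}[(i)]
\item a given vertex with label $i$ goes to a given vertex of $G$ with mass at most $1/|V_i|$;
\item a given edge with labels $i,j$ goes to a given edge of $G$ with mass at most $1/m_{ij}$;
\item each map has mass $O(n^{-|V(\tau^h)|})$, with a constant independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a labeled graph $H$, let $t(H)$ be the product of $d_{ij}$ over its edges. If $t(H)>0$, then by (M1) and the counting lemma~\cite[Chapter~10]{Lov}, a uniformly random map of $H$ is a homomorphism with probability $t(H)\pm\eta|E(H)|$.

Let $x$ be a vertex or an edge of $\tau$. Choose its image uniformly among the vertices or edges of $G$ with the right labels. Let $Y$ be the conditional probability that a random extension to $\tau$ is a homomorphism. Apply the counting lemma to $\tau$ and to two copies of $\tau$ glued along $x$. This gives
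\[
\mathbb EY=t(\tau)/t(x)+O(\eta),\qquad\mathbb EY^2=t(\tau)^2/t(x)^2+O(\eta),
\]
with constants depending only on $\gamma$ and $L$. Under a uniformly random homomorphism of $\tau$, the image of $x$ has density $Y/\mathbb EY$ with respect to the uniform distribution. Since $t(\tau)\ge\gamma^{3L}$, it is within $O(\sqrt\eta)$ of uniform in total variation.

Start with the uniform distribution on homomorphisms of $\tau$. For each $x$ in turn, scale down the maps that send $x$ to an image of excessive mass. This produces a measure $\mu_1$ satisfying (i)--(iii) for $\tau$. It loses mass $O(\sqrt\eta)$, which is at most $\gamma/4$ by the choice of~$\eta$.

Let the root have label $i$, and let $w(u)\le1/|V_i|$ be the mass with which it goes to $u$. Discard the maps whose root image has $w(u)<1/(2|V_i|)$. For such $u$ we have $w(u)<1/|V_i|-w(u)$, so this loses at most another $\gamma/4$. Now give each remaining root image $u$ mass $w(u)$, and extend it by $h$ independent samples from $\mu_1$ conditioned on~$u$. Each copy of $\tau$ has distribution at most $\mu_1$, so (i) and (ii) persist. The lower bound on $w(u)$ gives (iii). By (iii), the non-injective maps have mass $O(1/n)$, and we discard them.
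\end{proof}

\begin{lemma}\label{lem:upper}
Let $y$ be feasible. Then $E(G)$ is covered by at most $4\sqrt\eps\,n$ forests together with $\lfloor y_an\rfloor$ graphs from $\cC$ for each profile $a$. For each of the latter graphs there is a partition $\cP$ of $V(G)$ into at most $q$ parts such that every component lies inside one part, and
\[
\sum_{P\in\cP}|P|^2\le\gamma n^2,\qquad\crg(G/\cP)\le\Bigl(\frac{\crg(R_a)}{q^4}+\delta\Bigr)n^4 .
\]
For fixed $\eps$ and $M$, the cover and the partitions can be found in randomized polynomial time.
\end{lemma}

\begin{proof}
Let $h=\lceil M/\gamma\rceil$, and let $N$ be the largest multiple of $h$ not exceeding $(1-2\gamma)n/q$. Create $\lfloor y_an\rfloor$ \emph{layers} of each profile $a$. In such a layer, each vertex of $R_a$ of type $\tau$ makes $N/h$ \emph{requests} for a copy of $\tau^h$. Counting bodies and roots, one layer requests at most
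\begin{equation}\label{eq:capacity}
Nq/M+Nq/h\le(1+\gamma)Nq/M\le|V_i|
\end{equation}
vertices with label $i$. There are at most $Kn^2/h$ requests in total, each with at most $3Lh$ edges.

The number of requested edges with labels $i,j$ is at least $(1-3\gamma)n^2\sum_ay_ac_{ij}(a)-O(n)$. While it exceeds $m_{ij}$, delete one such edge from the type of one request, in all $h$ copies. Note that $\sum_{i<j}c_{ij}(a)\le3$. By feasibility and~\eqref{eq:mij}, the total number of requested edges is afterwards at least
\begin{equation}\label{eq:requested}
\sum_{i<j}m_{ij}-(4\eps+\eta+9\gamma K)n^2-O(n).
\end{equation}

Form a hypergraph whose vertices are the requests, the pairs (layer, vertex of $G$), and the edges of $G$. For each request and each injective homomorphism $\varphi$ of its graph, take one hyperedge. It contains the request, the pairs formed by its layer and the image vertices of $\varphi$, and the image edges of $\varphi$. Its weight is $\mu(\varphi)$ from Lemma~\ref{lem:measure}. The hyperedges have bounded size. The weight at each vertex is at most~$1$, by Lemma~\ref{lem:measure}(i),(ii), by~\eqref{eq:capacity}, and by the deletions above.

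We check that the weight at any two vertices is $O(1/n)$. By Lemma~\ref{lem:measure}(iii), one request uses $r$ given vertices of $G$ with mass $O(n^{-r})$. This settles the case in which one of the two is a request. If one is a pair (layer, vertex) and the other is a pair or an edge, then only $O(n)$ requests are relevant, and at least two vertices of $G$ are prescribed. Two edges prescribe at least three vertices, and there are $O(n^2)$ requests.

Apply Theorem~\ref{thm:Kahn} with $\beta=\gamma$. By Markov's inequality, with probability at least $1/2$ the matching serves all but a $4\gamma$-fraction of the requests. The copies in one layer are vertex-disjoint, so their union is in $\cC$. All copies are edge-disjoint. By (M2) and~\eqref{eq:requested}, the number of uncovered edges is at most
\[
(4\gamma+4\eps+\eta+9\gamma K+12\gamma KL)n^2+O(n)\le5\eps n^2 .
\]
These edges form a graph of degeneracy at most $\sqrt{10\eps}\,n$, which is a union of at most $4\sqrt\eps\,n$ forests.

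It remains to define $\cP$ for a layer of profile $a$. By~\eqref{eq:capacity}, we can give each unserved request arbitrary unused vertices with the right labels. The graph $R_a$ has $p$ vertices, where $(1-\gamma)q/L\le p\le q$. For each of them, collect the vertices of its requests into one part. Distribute the vertices that are still unused evenly among the parts. Every part has at most $4Ln/p\le\gamma n$ vertices, so $\sum_P|P|^2\le\gamma n^2$.

A part of type $\tau$ contains exactly $Nv_i(\tau)$ body vertices from $V_i$, and at most $4\gamma n$ vertices of $G$ are not body vertices. Compare $G/\cP$ with $R_a$ with its weights multiplied by $N^2$. The cut difference is at most $9\gamma n^2$ from~\eqref{eq:cut}, plus $8\gamma n^2$ for the non-body vertices, plus $\gamma n^2$ for pairs inside parts. Now (C) gives $\crg(G/\cP)\le N^4\crg(R_a)+\delta n^4$, and $N\le n/q$.
\end{proof}

We can now put the pieces together.

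\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:average} and~\ref{lem:upper} give
\begin{equation}\label{eq:theta}
(\lambda_\cC-2\eps)n\le\theta^*_\cC(G)\le\theta_\cC(G)\le(\lambda_\cC+4\sqrt\eps)n .
\end{equation}
For the outerplanar class, Lemma~\ref{lem:lower} adds $\lambda_\cC n\le\unc(G)\le\theta_o(G)$. Since $\eps$ is arbitrary, this proves (d).

Next apply Lemma~\ref{lem:upper} to a weighting that attains $\kappa$, and draw $G$ once for each graph of the cover by Lemma~\ref{lem:draw}. As $m_P\le n|P|$, a layer of profile $a$ costs at most $(\crg(R_a)/q^4+\delta+2\gamma)n^4$ crossings. Each forest costs at most $n^4/2$. With Lemma~\ref{lem:lower}, we obtain
\begin{equation}\label{eq:ucr}
(\kappa-2\eps)n^5\le\ucr(G)\le(\kappa+2\eps+2\sqrt\eps)n^5 .
\end{equation}

The algorithm for (a) computes a model in quadratic time and solves the linear programs. All constants above are computable, and graphs below the threshold on $n$ are handled by brute force. For (b), run the construction of Lemma~\ref{lem:upper}. Each quotient $G/\cP$ has at most $q$ vertices, so an optimal drawing of it can be found by brute force. The errors are $O(\sqrt\eps)$, and we rescale $\eps$.

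For (c), take an equitable model of $G$ with $\eta/2$ in (M1) and $2\gamma$ in (M2). If $s$ is large, then with probability at least $1-\eps$ the sets $V_i\cap X$ and the same numbers $d_{ij}$ form a model of $G[X]$. The part sizes and (M2) follow from Chebyshev's inequality. For (M1) we use the sampling theorem of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite{BCLSV}. It states that for two graphs with weights in $[0,1]$, the cut difference divided by the squared number of vertices changes by $O(s^{-1/4})$ on passing to $X$, with probability tending to $1$ as $s\to\infty$. Apply it to each pair $V_i,V_j$ with $d_{ij}>0$. Thus $G$ and $G[X]$ have the same linear programs, and the bounds above apply to both.
\end{proof}

\section{Asymptotic formulas}\label{sec:formulas}

In several natural cases the linear programs can be solved explicitly. A \emph{fractional triangle packing} $\nu$ gives nonnegative weights to the triangles of $G$, with total weight at most $1$ on each edge. Let $\nu^*(G)$ be the maximum total weight, and let $\nu(S)$ be the weight of the triangles inside $S$.

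\begin{proposition}\label{prop:triangles}
For every graph $G$ and every fractional triangle packing $\nu$ of $G$,
\[
\frac{m-\nu^*(G)}{2n}\le\theta(G)\le\max_{\emptyset\ne S\subseteq V(G)}\frac{e(S)-\nu(S)}{2|S|}+o(n).
\]
\end{proposition}

\begin{proof}
By Euler's formula, a plane graph on $n$ vertices with $f_3$ triangular faces has at most $2n+f_3/2$ edges. In a partition of $E(G)$ into plane graphs, weight $1/2$ on every triangular face gives a fractional triangle packing. This proves the lower bound.

Let $k$ be the maximum in the upper bound. Let $r_f\ge0$ be $1$ minus the weight of the triangles containing the edge $f$. Then
\begin{equation}\label{eq:g}
g(S):=e(S)-\nu(S)=\sum_{f\subseteq S}r_f+\sum_T\nu_T\,(|T\cap S|-1)^+ ,
\end{equation}
where $T$ ranges over the triangles. Fix $\eps$ and a model. Ignore the non-model edges and the triangles containing them; these triangles weigh at most $4\gamma n^2$. Summing the remaining weights gives a weight $r_{ij}$ for each pair of labels and a weight $t_J$ for each triple $J$ of labels.

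We distribute a load of $r_{ij}/2$ between $i$ and $j$, and a load of $t_J$ among the labels in $J$, giving at most $t_J/2$ to each. The load forced into a set $I$ of labels is
\[
\frac12\sum_{\{i,j\}\subseteq I}r_{ij}+\frac12\sum_Jt_J(|J\cap I|-1)^+\le\frac12\,g\Bigl(\bigcup_{i\in I}V_i\Bigr)\le k\sum_{i\in I}|V_i| .
\]
By the max-flow min-cut theorem, we can do this so that each label $i$ receives at most $k|V_i|$.

Let $\ell$ be even with $1/\eps\le\ell\le L-2$. If the pair $\{i,j\}$ gives load $x$ to $i$, take $x/\ell$ copies of $K_{2,\ell}$, with label $i$ on the $\ell$ vertices and label $j$ on the two \emph{poles}. If the triple $J$ gives load $x_i$ to $i$, take $(t_J-2x_i)/\ell$ copies of the following planar graph: two poles with label $i$, both joined to a path of $\ell$ vertices whose labels alternate between the other two elements of $J$. The numbers of copies need not be integers.

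The number of non-pole vertices with label $i$ equals the load of $i$. The copies cover all the weights $r_{ij}$ and $t_J$, except for $t_J/\ell$ missing path edges for each $J$. Each pole has degree $\ell$, so at most $n|V_i|/\ell\le\eps n|V_i|$ poles have label $i$. Lemma~\ref{lem:average} therefore gives $\lambda_\cC\le k/n+2\eps$ for the planar class, and~\eqref{eq:theta} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:formulas}\leavevmode
\begin{enumerate}[(a)]
\item If $G$ is triangle-free, then $\displaystyle\theta(G)=\max_{S\neq\emptyset}\frac{e(S)}{2|S|}+o(n)$.
\item If $G$ is complete multipartite, then $\displaystyle\theta(G)=\frac{m-\nu^*(G)}{2n}+o(n)$. In particular, for $a\le b\le c$ and $n=a+b+c$,
\[
\theta(K_{a,b,c})=\frac{(a+b)c}{2n}+o(n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply the lower bound of Proposition~\ref{prop:triangles} to induced subgraphs, and the upper bound with $\nu=0$.

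For (b), choose by averaging an optimal $\nu$ that is invariant under permutations within the parts. We show that $V(G)$ maximizes $g(S)/|S|$. By~\eqref{eq:g}, the function $g$ is supermodular, so a union of maximizers is a maximizer. The largest maximizer $S$ is therefore a union of parts, and it is completely joined to $U=V(G)\setminus S$. A triangle meeting both $S$ and $U$ has two edges between them, and it contributes at least its weight to $g(V(G))-g(S)$. Hence
\[
g(V(G))-g(S)\ge|S||U|/2\ge|U|\,g(S)/|S| ,
\]
where the last step uses $g(S)\le|S|^2/2$. So $V(G)$ is a maximizer, and the two bounds of the proposition agree.

Finally, $\nu^*(K_{a,b,c})=ab$. Every triangle uses an edge between the first two parts, and weight $1/c$ on every triangle is a packing.
\end{proof}

For uncrossed collections, we can use nearly the minimum number of drawings while each drawing is, on average, as good as a random spherical one.

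\begin{theorem}\label{thm:Kn}
Every graph satisfies $\ucr(G)\le\unc(G)\,m^2/16+o(n^5)$. Moreover,
\[
\ucr(K_n)=(1+o(1))\frac{n^5}{256},\qquad\ounc(K_n)=(1+o(1))\frac n4,
\]
and for $a\le b$ and $n=a+b$,
\[
\ucr(K_{a,b})=\frac{a^3b^3}{16(2a+b)}+o(n^5).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:upper} to a weighting that attains $\lambda_\cC$ for the outerplanar class. By Lemma~\ref{lem:lower}, there are at most $\unc(G)$ layers. For each layer, place the vertices of $G/\cP$ independently and uniformly on the sphere, and join them by shortest arcs. Two edges without a common end cross with probability $1/8$ (Moon~\cite{Moon}), so $\crg(G/\cP)\le m^2/16$. Lemma~\ref{lem:draw} now gives
\[
\ucr(G)\le\unc(G)\bigl(m^2/16+2\gamma n^4\bigr)+2\sqrt\eps\,n^5,
\]
which proves the first claim.

The recently announced proofs of the Harary--Hill conjecture~\cite{OAI1} (see the exposition~\cite{BalkoHH}) and of Zarankiewicz's conjecture~\cite{OAI2} give $\crg(K_n)=n^4/64+O(n^3)$ and $\crg(K_{a,b})=a^2b^2/16+O(n^3)$. In both cases $\crg(G)=m^2/16+O(n^3)$, so the three terms of~\eqref{eq:trivial} agree up to $o(n^5)$. It remains to substitute $\unc(K_n)=n/4+O(1)$ and $\unc(K_{a,b})=ab/(2a+b)+O(1)$ from~\cite{Bal}.
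\end{proof}

This last paragraph is the only place where we use the preprints~\cite{OAI1,OAI2}.

\section{Conclusions}

On dense graphs, the thickness joins the genus and the crossing number as a parameter that can be approximated to any accuracy. The same holds for the outerthickness and for the two parameters of Hlin\v en\'y and Masa\v r\'ik.

The results have two clear limits. First, the dependence on $\eps$ comes from the regularity lemma and is at least of tower type. We do not know whether a single linear program of polynomial size gives the thickness up to $o(n)$. Second, Theorem~\ref{thm:main} gives no approximation ratio for graphs with $o(n^2)$ edges. Some assumption is necessary, since recognizing thickness two is NP-complete~\cite{Man}. It would be interesting to know whether an approximation scheme exists for graphs with $n^{2-c}$ edges, for some $c>0$.

For uncrossed collections, Theorem~\ref{thm:Kn} shows that on complete graphs there is asymptotically no conflict between using few drawings and having few crossings in each. We ask which dense graphs share this property, that is, satisfy $\ucr(G)=(1+o(1))\unc(G)\crg(G)$. The best constant in Theorem~\ref{thm:degree} is also open.

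\end{document}
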